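\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rad}[1]{\langle #1\rangle}

\title{The strength of the Ritt--Raudenbush and Draisma theorems}
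\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the reverse-mathematical strength of two basis theorems for polynomial rings in infinitely many variables, in characteristic zero. Over $\RCA$, the Ritt--Raudenbush theorem for $m$ commuting derivations and Draisma's theorem for polynomial functors of degree at most $m+1$ are both equivalent to $\WO(\omega^{\omega^{m+1}})$. We also find the exact ordinal height of the lattice of radical differential ideals.
\end{abstract}

\section{Introduction}

Roughly speaking, a basis theorem says that an infinite system of equations is equivalent to a finite part of itself. Hilbert proved this for polynomial equations in finitely many variables. With infinitely many variables it fails, but it can be recovered, up to radical, for systems that are closed under enough operators. The classical instance is the foundation of differential algebraic geometry \cite{Rau,Ritt,Kolchin}.

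\begin{theorem}[Ritt, Raudenbush]\label{rr}
Let $K$ be a field of characteristic zero with $m$ commuting derivations. The radical differential ideals of $K\{y_0,\dots,y_{n-1}\}$ satisfy the ascending chain condition.
\end{theorem}

A more recent instance \cite{Draisma} concerns tensors on spaces of unbounded dimension. Among other things, it leads to a proof of Stillman's conjecture \cite{ESS}.

\begin{theorem}[Draisma]\label{dt}
Let $P$ be a polynomial functor of finite degree over an infinite field $K$. The $\GL_\infty$-stable closed subsets of $\varprojlim_N P(K^N)$ satisfy the descending chain condition.
\end{theorem}

We consider the following statements, which are made precise in Section \ref{framework}. From now on, fields are countable and of characteristic zero.

\begin{definition}\leavevmode
\begin{itemize}
\item $\RR(m,n)$ is Theorem \ref{rr} for $m$ derivations and $n$ unknowns.
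\item $\RR(m)$ is $(\forall n\geq1)\,\RR(m,n)$.
\item $\DT(d)$ is Theorem \ref{dt} for all functors of degree at most $d$.
\end{itemize}
\end{definition}

Which axioms do these statements need? Simpson \cite{Simpson88} showed that Hilbert's basis theorem is equivalent over $\RCA$ to $\WO(\omega^\omega)$, and that Robson's noncommutative version is equivalent to $\WO(\omega^{\omega^\omega})$. The basis theorems for power series and for the group ring of the infinite symmetric group are again equivalent to $\WO(\omega^\omega)$ \cite{Hat,HS}. Theorems \ref{rr} and \ref{dt} differ from these in that they concern radical ideals, and a strictly ascending chain of such ideals is not controlled by a well-quasi-order on leading monomials.

The closest earlier work is that of Simmons and Towsner \cite{ST}. They extracted from a proof of Theorem \ref{rr} a finitary version with an explicit, non-primitive recursive upper bound. For chains of \emph{prime} differential ideals, ordinal bounds come from the well-ordering of Kolchin polynomials \cite{Sit,AP}. For functors of degree one, the Krull dimension is computed in \cite{SS}. To our knowledge the strength of neither theorem was known, and the only available lower bound was the one inherited from Hilbert's theorem. We determine the strength of both.

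\begin{theorem}[$\RCA$]\label{main}
For all $m\geq0$ and $n\geq1$,
\begin{itemize}
\item $\RR(m,n)\iff\WO(\omega^{\omega^m\cdot n})$;
\item $\RR(m)\iff\DT(m+1)\iff\WO(\omega^{\omega^{m+1}})$.
\end{itemize}
\end{theorem}

Thus the basis theorem for ordinary differential equations is exactly as strong as Noetherianity for tuples of matrices, and both are strictly stronger than Hilbert's theorem. The proof also shows that the lattice of radical differential ideals has height $\omega^{\omega^m\cdot n}$. It gives upper and lower bounds, with the same ordinal index, for the finitary theorem of \cite{ST}.

\subsection{Reverse mathematics}

Our base theory is $\RCA$, the subsystem of second-order arithmetic with $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction; see \cite{SOSOA}. It allows definitions by primitive recursion and by searches that provably succeed. It also proves that $\Sigma^0_1$ formulas are closed under bounded quantification.

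Ordinals below $\varepsilon_0$ are represented by Cantor normal forms, and $\oplus$ is the natural sum. The statement $\WO(\alpha)$ says that there is no infinite descending sequence below $\alpha$. By looking at the first term of such a sequence, one sees in $\RCA$ that
\begin{equation}\label{sup}
\WO(\omega^{\omega^{m+1}})\iff(\forall n)\,\WO(\omega^{\omega^m\cdot n}).
\end{equation}

\section{Algebraic framework}\label{framework}

\subsection{Rings with derivations}

Let $R$ be a polynomial ring over $K$ in countably many variables, and let $\D$ be a countable family of derivations of $R$. A \textbf{$\D$-ideal} is an ideal closed under $\D$. We write $[F]$ for the $\D$-ideal generated by $F$ and $\rad F$ for its radical. We put $J:a=\{b: ab\in J\}$. Ideals are given by $\Sigma^0_1$ formulas and need not exist as sets.

\begin{definition}
The ring $R$ has the \textbf{basis property} if for every sequence $f_0,f_1,\dots$ in $R$ there is $k$ such that $f_l\in\rad{f_0,\dots,f_k}$ for all $l$. A finite or infinite sequence is \textbf{bad} if $f_k\notin\rad{f_0,\dots,f_{k-1}}$ for all $k$.
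\end{definition}

Our upper bounds establish the basis property, and our lower bounds produce infinite bad sequences. So Theorem \ref{main} holds for the formulation by finite bases as well as for the formulation by chains. The next lemma is classical.

\begin{lemma}[$\RCA$]\label{colon}
The ideal $\rad F$ is a $\D$-ideal. If $J$ is a radical $\D$-ideal, so is $J:a$.
\end{lemma}
\begin{proof}
Let $\delta\in\D$ and $a^k\in[F]$. By $\Sigma^0_1$-induction, $a^{k-i}(\delta a)^{2i-1}\in[F]$ for $1\leq i\leq k$: for the step, apply $\delta$ and multiply by $\delta a$. Hence $\delta a\in\rad F$.

Clearly $J:a$ is radical. If $ab\in J$, then $(a\,\delta b)^2=a\,\delta b\,\delta(ab)-ab\,\delta a\,\delta b\in J$, so $a\,\delta b\in J$.
\end{proof}

\subsection{Differential polynomials}

Let $K$ carry commuting derivations $\D=\{\delta_1,\dots,\delta_m\}$. The ring $R_{m,n}=K\{y_0,\dots,y_{n-1}\}$ has variables $\delta^ey_j$ for $j<n$ and $e\in\N^m$, and $\delta_i$ acts on them by raising $e_i$. The \textbf{order} of $\delta^ey_j$ is $|e|=e_1+\dots+e_m$. Formally, $\RR(m,n)$ says that $R_{m,n}$ has the basis property for every such $K$.

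\subsection{Tensors}

For $d\geq1$ let $T_{d,n}=K[x_{c,w}: c<n,\ w\in\N^d]$. Here $\D$ consists of the $K$-linear derivations $E_{ij}$, for $i,j\geq1$. The value $E_{ij}x_{c,w}$ is the sum of all $x_{c,w'}$ where $w'$ results from $w$ by replacing one occurrence of $j$ by $i$. The index $0$ is never moved. Formally, $\DT(d)$ says that $T_{d,n}$ has the basis property for all $K$ and $n$.

Let us compare this with Theorem \ref{dt}. Think of $x_{c,w}$ as $\mathbf e_{w_1}\otimes\dots\otimes\mathbf e_{w_d}$. A rational matrix $(g_{ij})_{1\leq i,j\leq N}$ induces a \textbf{substitution} on $T_{d,n}$, which sends $\mathbf e_j$ to $\sum_ig_{ij}\mathbf e_i$ for $1\leq j\leq N$ and fixes the other $\mathbf e_j$.

An ideal is a $\D$-ideal if and only if it is closed under substitutions. Indeed, every matrix is a product of transvections and a diagonal matrix. A transvection acts as $\exp(tE_{ij})$, and diagonal matrices act by scalars on the joint eigenspaces of the $E_{ii}$. This gives one direction, and interpolation gives the other.

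So the radical $\D$-ideals describe the $\GL_\infty$-stable closed subsets for the functor $V\mapsto((K\oplus V)^{\otimes d})^n$. In characteristic zero, every polynomial functor of degree at most $d$ is a direct summand of one of these.

\section{Lower bound}

We turn descending sequences of ordinals into bad sequences. The constructions work over every $K$, and in particular over $\Q$.

\subsection{From the Ritt--Raudenbush theorem to well-ordering}

Put $\Lambda=\omega^m\cdot n$. Extend the derivations to $K[t_1,\dots,t_m]$ by $\delta_it_i=1$ and $\delta_it_j=0$ for $j\neq i$. Each $\gamma<\Lambda$ has a unique form
\[
\gamma=\omega^mj+\omega^{m-1}e_1+\dots+e_m\qquad(j<n,\ e\in\N^m).
\]
Let $Y_\gamma=\delta^ey_j$. Let $b_\gamma\in\Q[t]^n$ have $t^e/e!$ in position $j$ and $0$ elsewhere. Then
\begin{equation}\label{triangular}
Y_\gamma(b_\gamma)=1,\qquad Y_\gamma(b_\eta)=0\quad\text{for }\eta<\gamma.
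\end{equation}
For $\alpha<\omega^\Lambda$, let $c_\gamma(\alpha)$ be the coefficient of $\omega^\gamma$ in $\alpha$, and define
\[
p_\alpha=\sum_\gamma c_\gamma(\alpha)\,b_\gamma,\qquad
f_\alpha=\prod_\gamma\prod_{k=1}^{c_\gamma(\alpha)}\bigl(Y_\gamma-Y_\gamma(p_\alpha)+k\bigr).
\]
Thus $f_\alpha$ is a differential polynomial with coefficients in $\Q[t]$.

\begin{lemma}[$\RCA$]\label{separate}
We have $f_\alpha(p_\alpha)\neq0$, and $f_\alpha(p_\beta)=0$ for all $\beta<\alpha$.
\end{lemma}
\begin{proof}
The first value is $\prod_\gamma c_\gamma(\alpha)!$. Given $\beta<\alpha$, let $\gamma$ be the largest exponent whose coefficients in $\alpha$ and $\beta$ differ. Then $k=c_\gamma(\alpha)-c_\gamma(\beta)$ satisfies $1\leq k\leq c_\gamma(\alpha)$. By \eqref{triangular}, $Y_\gamma(p_\beta)-Y_\gamma(p_\alpha)=-k$.
\end{proof}

\begin{proposition}[$\RCA$]\label{lowerRR}
For every $\alpha<\omega^\Lambda$ there are $g_\beta\in R_{m,n}$, for $\beta\leq\alpha$, such that $g_{\beta_0},g_{\beta_1},\dots$ is bad whenever $\alpha\geq\beta_0>\beta_1>\cdots$. Hence $\RR(m,n)$ implies $\WO(\omega^\Lambda)$.
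\end{proposition}
\begin{proof}
We have to remove $t$ from the coefficients of $f_\beta$. If $m=0$, put $q=0$ and $g_\beta=f_\beta$.

Otherwise choose $N$ such that all exponents of $\alpha$ are below $\omega^m(n-1)+\omega^{m-1}N$. Then $\delta_1^Ny_{n-1}$ vanishes at $p_\beta$ for all $\beta\leq\alpha$. Choose $q\in\Q[t]^n$ with $\delta_1^Nq_{n-1}=(t_1^2+\dots+t_m^2)/2$. The variable $\delta_i\delta_1^Ny_{n-1}$ takes the value $t_i$ at every point $q+p_\beta$. Obtain $g_\beta$ from $f_\beta(y-q)$ by replacing each $t_i$ in the coefficients by this variable.

In both cases $g_\beta(q+p_{\beta'})=f_\beta(p_{\beta'})$ for $\beta,\beta'\leq\alpha$. Evaluation at $q+p_{\beta_k}$ is a differential homomorphism into the domain $K[t]$. By Lemma \ref{separate}, its kernel contains $g_{\beta_0},\dots,g_{\beta_{k-1}}$ but not $g_{\beta_k}$.
\end{proof}

\subsection{Families of forms}

Fix $d\geq2$ and $n\geq1$. We shall trade three forms of degree $e$ for arbitrarily many forms of degree $e-1$. The third form stores the new ones. The first two serve to pin down the linear forms used for the storage, as in the simultaneous diagonalization of two quadrics.

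\begin{definition}[family]
A \textbf{family} is a $3n$-tuple of expressions for forms of degree $d$. Its parameters are of three kinds: scalars, \textbf{marked} linear forms, and triples of forms of a common degree $e$ with $1\leq e\leq d$. The initial family is the identity on $n$ triples of degree $d$. The others are generated by two operations.
\begin{enumerate}[(a)]
\item Replace a scalar parameter by a natural number not yet used for this purpose.
\item For some $M\geq1$, replace a triple of degree $e\geq2$ by
\begin{equation}\label{expand}
\Bigl(\ \sum_{i=1}^{3M}a_i^e,\quad\sum_{i=1}^{3M}s_ia_i^e,\quad\sum_{i=1}^{3M}a_iG_i\ \Bigr).
\end{equation}
Here the $a_i$ are new marked linear forms, the $s_i$ are new scalars, and the $G_i$ make up $M$ new triples of degree $e-1$.
\end{enumerate}
If $\varphi$ has $n_e$ triples of degree $e$ and $k$ scalar parameters, its \textbf{rank} is
\[
|\varphi|=\omega^{d-1}n_d+\dots+\omega\,n_2+k.
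\]
\end{definition}

Letting all forms range over rational forms in $z_1,\dots,z_N$ turns $\varphi$ into a polynomial map $\varphi_N$ between finite-dimensional $\Q$-vector spaces. Identify forms of degree $d$ with symmetric tensors, and give $x_{c,w}$ the value $0$ if $w$ contains $0$. Let $\p(\varphi)$ consist of those $f\in T_{d,3n}$ for which the polynomial $f\circ\varphi_N$ is zero, where $N$ bounds the indices in $f$.

The maps $\varphi_N$ commute with all linear substitutions in the $z_i$. So the choice of $N$ is irrelevant, and $\p(\varphi)$ is a prime $\D$-ideal. Membership in $\p(\varphi)$ is decidable, uniformly in $\varphi$.

A point in the domain of $\varphi_N$ is \textbf{good} if its marked forms are linearly independent and its scalars, including those fixed by (a), are distinct. For large $N$ the good points form a nonempty Zariski open set.

\begin{lemma}[$\RCA$]\label{kernel}
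Let $v$ be in the kernel of the differential of $\varphi_N$ at a good point. The scalar components of $v$ are zero. Its other components lie in the ideal of $\Q[z]$ generated by the marked forms of that point.
\end{lemma}
\begin{proof}
We use $\Pi^0_1$-induction on the number of operations. The initial family and operation (a) are immediate.

For (b), write the new map as $\varphi_N\circ\theta$, where $\theta$ is given by \eqref{expand} and is the identity on the remaining parameters. It sends good points to good points. Let $\mathfrak a$ be the ideal generated by the old marked forms. The induction hypothesis, applied to $d\theta(v)$, settles the components of $v$ at the old parameters. For the new components $\dot a_i,\dot s_i,\dot G_i$ it gives, modulo $\mathfrak a$,
\[
\sum_ia_i^{e-1}\dot a_i\equiv0,\qquad
\sum_i(\dot s_ia_i^e+e\,s_ia_i^{e-1}\dot a_i)\equiv0,\qquad
\sum_i(\dot a_iG_i+a_i\dot G_i)\equiv0.
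\]
Extend $a_1,\dots,a_{3M}$ to a system of variables $a_1,a_2,\dots$ for the polynomial ring $\Q[z]/\mathfrak a$, and write $\dot a_i\equiv\sum_jb_{ij}a_j$.

The coefficients of $a_i^e$ in the first two equations give $b_{ii}=0$ and $\dot s_i=0$. For $j\neq i$, the coefficient of $a_i^{e-1}a_j$ gives $b_{ij}=0$, unless $e=2$ and $j\leq3M$. In that case we get $b_{ij}+b_{ji}=0$ and $s_ib_{ij}+s_jb_{ji}=0$. Since $s_i\neq s_j$, again $b_{ij}=0$. So $\dot a_i\in\mathfrak a$.

The third equation now reads $\sum_ia_i\dot G_i\equiv0$. Differentiate it with respect to $a_i$ and set $a_1,\dots,a_{3M}$ to zero. This shows $\dot G_i\in\mathfrak a+(a_1,\dots,a_{3M})$.
\end{proof}

We use the Jacobian criterion: polynomials over $\Q$ are algebraically independent if and only if their differentials are linearly independent at some point. Its usual proof, by differentiating relations of least degree, goes through in $\RCA$.

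\begin{lemma}[$\RCA$]\label{strict}
If $\psi$ results from $\varphi$ by one operation, then $\p(\varphi)\subsetneq\p(\psi)$.
\end{lemma}
\begin{proof}
The inclusion holds because $\psi_N=\varphi_N\circ\theta$ for a polynomial map $\theta$. Let $N$ exceed the number of marked forms of $\psi$. Choose a good point $\xi$ at which $d\psi_N$ has its maximal rank.

By Lemma \ref{kernel}, the image of $d\theta$ at $\xi$ and the kernel of $d\varphi_N$ at $\theta(\xi)$ lie in a common proper subspace. For (a), both have component zero at the scalar being fixed. For (b), consider the component at the first form of the replaced triple. For both spaces it lies in the ideal generated by the marked forms of $\xi$. By the choice of $N$, this ideal omits some form of degree $e$.

Hence the rank $r$ of $d\varphi_N$ at $\theta(\xi)$ exceeds the maximal rank of $d\psi_N$. So some $r$ coordinates of $\varphi_N$ are algebraically independent, while the same coordinates of $\psi_N$ satisfy a nonzero relation. This relation belongs to $\p(\psi)\setminus\p(\varphi)$.
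\end{proof}

\begin{lemma}[$\RCA$]\label{dense}
Let $\gamma<|\varphi|$ and $h\notin\p(\varphi)$. One operation on $\varphi$ yields a family $\psi$ with $|\psi|\geq\gamma$ and $h\notin\p(\psi)$.
\end{lemma}
\begin{proof}
Let $N$ bound the indices in $h$. If $\varphi$ has a scalar parameter, apply (a) with a value that keeps $h\circ\varphi_N$ nonzero. The rank drops by exactly one.

Otherwise let $e\geq2$ be least with $n_e>0$, and write $|\varphi|=\eta+\omega^{e-1}$ by splitting off the last summand. Apply (b) to a triple of degree $e$. Then $|\psi|\geq\eta+\omega^{e-2}M\geq\gamma$ for large $M$.

Choose linear forms $L_1,\dots,L_J$ whose $e$-th powers span the forms of degree $e$, and take $3M\geq N+2J$. Specialize \eqref{expand} as follows. For $i\leq N$ put $a_i=z_i$ and $s_i=0$. For $i>N$ put $G_i=0$, and let $(a_i,s_i)$ run through the pairs $(\lambda_jL_j,0)$ and $(\mu_jL_j,1)$, followed by zeros. The triple becomes a surjective affine function of the $\lambda_j^e$, the $\mu_j^e$ and $G_1,\dots,G_N$. Substituting it into a nonzero polynomial therefore leaves a nonzero polynomial. So $h\circ\psi_N\neq0$.
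\end{proof}

\subsection{From Draisma's theorem to well-ordering}

\begin{proposition}[$\RCA$]\label{lowerDT}
For all $d\geq1$, $\DT(d)$ implies $\WO(\omega^{\omega^d})$.
\end{proposition}
\begin{proof}
Let $d=1$. The homomorphism $T_{1,n}\to R_{0,n}$ that sends $x_{c,0}$ to $y_c$ and the other variables to $0$ kills every $E_{ij}f$. So bad sequences in $R_{0,n}$ remain bad in $T_{1,n}$, and Proposition \ref{lowerRR} applies.

Let $d\geq2$ and $\Lambda=\omega^{d-1}n$. By \eqref{sup}, it suffices to turn a sequence $\omega^\Lambda=\alpha_0>\alpha_1>\cdots$ into a bad sequence in $T_{d,3n}$.

Let $\alpha=\omega^{\gamma_1}+\dots+\omega^{\gamma_t}$ with $\gamma_1\geq\dots\geq\gamma_t$. A \textbf{list for $\alpha$} is a sequence $(\varphi_1,h_1),\dots,(\varphi_t,h_t)$ such that
\[
|\varphi_i|\geq\gamma_i,\qquad h_i\notin\p(\varphi_i),\qquad h_i\in\p(\varphi_j)\ \text{ for } j<i.
\]
Its ideal is $\bigcap_i\p(\varphi_i)$. The initial family, paired with $1$, is a list for $\alpha_0$.

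Suppose we have a list for $\alpha$ with ideal $I$, and $\beta<\alpha$. For some $i\leq t$ and $u\geq0$,
\[
\beta=\omega^{\gamma_1}+\dots+\omega^{\gamma_{i-1}}+\omega^{\eta_1}+\dots+\omega^{\eta_u},\qquad\gamma_i>\eta_1\geq\dots\geq\eta_u.
\]
Put $g_1=h_i$. Given $g_j\notin\p(\varphi_i)$ with $j\leq u$, Lemma \ref{dense} yields a family $\psi_j$, obtained from $\varphi_i$, with $|\psi_j|\geq\eta_j$ and $g_j\notin\p(\psi_j)$. By Lemma \ref{strict}, choose $q_j\in\p(\psi_j)\setminus\p(\varphi_i)$. Put $g_{j+1}=g_jq_j$, which lies outside the prime ideal $\p(\varphi_i)$. Then
\[
(\varphi_1,h_1),\dots,(\varphi_{i-1},h_{i-1}),(\psi_1,g_1),\dots,(\psi_u,g_u)
\]
is a list for $\beta$. Its ideal $I'$ contains $I$, and $g_{u+1}\in I'\setminus I$.

Every choice is a search for an object with a decidable property. So by $\Sigma^0_1$-induction we obtain lists for all $\alpha_k$, with ideals $I_0\subseteq I_1\subseteq\cdots$, and elements $f_k\in I_{k+1}\setminus I_k$. The $I_k$ are radical $\D$-ideals, so $(f_k)$ is bad.
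\end{proof}

\begin{remark}
Only symmetric tensors with rational entries were used. So for $d\geq2$ the special case of tuples of forms \cite[Corollary 6]{Draisma}, which is the one applied to Stillman's conjecture, already has the full strength.
\end{remark}

\section{Upper bound}

This section proves the converse implications.

\begin{theorem}[$\RCA$]\label{upper}\leavevmode
\begin{enumerate}[(i)]
\item $\WO(\omega^{\omega^m\cdot n})$ implies $\RR(m,n)$.
\item $\WO(\omega^{\omega^d})$ implies $\DT(d)$.
\end{enumerate}
\end{theorem}

\textbf{Proof idea.} We cover the solutions of the equations seen so far by finitely many cells. A cell has a weight $\omega^\gamma\cdot s!$, where $\gamma<\omega^\omega$ measures the set of variables it leaves free and $s$ is a sum of degrees. If a new equation does not visibly hold on a cell, that cell is replaced by finitely many cells of smaller total weight. Cells may be redundant or empty, so no prime decomposition or consistency test is needed.

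Reduction and splitting come from the elimination theory of Ritt and Seidenberg \cite{Ritt,Sei}. Le\'on S\'anchez and Sierra \cite{LS} have applied such reductions to Lie algebra actions. Adding up weights $\omega^\gamma\cdot a$ is a form of the multiset ordering \cite{DM}. With exponents below $\omega^\omega$, it is the technique used by Tait \cite{Tait} for nested recursion and by Frittaion, Pelupessy, Steila and Yokoyama \cite{FPSY} for size-change termination.

\begin{example}
In $R_{1,1}$ the empty cell has weight $\omega^\omega$. The equation $y'^2-4y$ replaces it by the cells $\{y'^2-4y\}$ and $\{2y'\}$, of weights $\omega\cdot2$ and $\omega$. The further equation $y''-2$ holds on the first cell and removes the second. The total weights are $\omega^\omega>\omega\cdot3>\omega\cdot2$.
\end{example}

\subsection{Free points}

Let $C$ be a finite set of labels. On $C\times(\N\cup\{\omega\})^d$, write $a\preceq b$ if the labels agree and $a\leq b$ in every coordinate. Let $\dim a$ be the number of coordinates of $a$ equal to $\omega$.

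Let $U\subseteq C\times\N^d$ be finite. A point $a$ is \textbf{free} for $U$ if no $u\in U$ satisfies $u\preceq a$. It is \textbf{standard} if it is free, but ceases to be free when any one of its finite coordinates is changed to $\omega$.

If $b$ bounds the coordinates in $U$, the finite coordinates of a standard point are below $b$. So the set $\St(U)$ of standard points is finite and computable. Put
\[
\rho(U)=\bigoplus_{a\in\St(U)}\omega^{\dim a},\qquad
\rho^+(U)=\bigoplus_{a\in\St(U),\ \dim a\geq2}\omega^{\dim a-1}.
\]
Standard points are the standard pairs of \cite{STV}, and $\rho$ is a version of the ordinal length of a monomial ideal \cite{Gul,AP}. Note that $\rho(\emptyset)=\omega^d\cdot|C|$ and that $\rho^+(U)$ is a multiple of $\omega$.

\begin{lemma}[$\RCA$]\label{rho}
Let $U\subseteq U'$. Then $\rho^+(U')\leq\rho^+(U)$. If some point $a$ is free for $U$ but not for $U'$, then $\rho(U')<\rho(U)$. If moreover $\dim a\geq2$, then $\rho^+(U')<\rho^+(U)$.
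\end{lemma}
\begin{proof}
A point $b$ free for $U$ can be turned into some $b^*\in\St(U)$ by changing coordinates to $\omega$. If $b\in\St(U')\setminus\St(U)$, then $\dim b^*>\dim b$ and $b^*$ is not free for $U'$. So for each standard point gained, one of larger dimension is lost. The point $a^*$ is lost too, and $\dim a^*\geq\dim a$. All three claims follow.
\end{proof}

\subsection{Cells}

Let $R$ be $R_{m,n}$ or $T_{d,n}$. We identify each variable with a point as above, and give it a \textbf{size}.
\begin{itemize}
\item The variable $\delta^ey_j$ has label $j$, coordinates $e$ and size $|e|$.
\item The variable $x_{c,w}$ has coordinates $w$ and size $\max_i w_i$. Its label consists of $c$ and the pattern of equalities and strict inequalities among $0,w_1,\dots,w_d$.
\end{itemize}
Only finitely many variables have a given size. The size of a polynomial, or of a finite set of polynomials, is the largest size of a variable in it.

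Given a linear order on the variables, the \textbf{leader} $\ld(p)$ of $p\in R\setminus K$ is its largest variable. Write $\deg p$ for the degree of $p$ in $\ld(p)$. The \textbf{initial} $I_p$ is the corresponding leading coefficient, and the \textbf{separant} is $S_p=\partial p/\partial\,\ld(p)$.

\begin{definition}[ranking]
A linear order on the variables is a \textbf{ranking} if the following holds whenever $\ld(p)\prec v$. We have $\ld(p)<v$, and one can compute an element $S_pv+t$ of $[p]$ such that all variables of $t$ are below $v$, and the size of $t$ is at most the larger of the sizes of $p$ and $v$.
\end{definition}

On $R_{m,n}$, the lexicographic order on $(|e|,j,e)$ is a ranking: the required element is a derivative of $p$. Rankings on $T_{d,n}$ are constructed in Subsection \ref{thresholds}.

\begin{definition}[cell]
Fix a ranking. A \textbf{cell} is a finite set $A\subseteq R\setminus K$ whose elements have distinct leaders. Let $\ld(A)$ be the set of these leaders, and put
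\[
H_A=\prod_{p\in A}I_pS_p,\qquad s(A)=\sum_{p\in A}\deg p.
\]
For $q\notin K$, obtain $A+q$ from $A$ by deleting the element with leader $\ld(q)$, if there is one, and adding $q$. Write $A\Vdash_Fh$ if $H_Ah\in\rad{F\cup A}$.

A polynomial is \textbf{reduced} if, for each $p\in A$, it contains no variable $v\succ\ld(p)$ and its degree in $\ld(p)$ is less than $\deg p$.
\end{definition}

\begin{lemma}[$\RCA$]\label{remainder}
From $A$ and $f$ one can compute a reduced $g$, the \textbf{remainder} of $f$, such that $H_A^kf-g\in[A]$ for some $k$. No variable of $g$ is above all variables of $f$, and the size of $g$ is at most the larger of the sizes of $f$ and $A$.
\end{lemma}
\begin{proof}
Take the largest variable $v$ at which reducedness fails. If $v\succ\ld(p)$ for some $p\in A$, pseudo-divide with respect to $v$ by $S_pv+t$. Otherwise $v=\ld(p)$ for some $p\in A$, and we pseudo-divide by $p$. In either case use a power of $S_p$ or $I_p$ as multiplier. This repairs $v$ and raises no degree in a larger variable. All variables stay within the size bound, so the process stops. It gives a reduced $g$ with $H'f-g\in[A]$, where $H'$ is a product of initials and separants of $A$.

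Only two consequences of this relation are used below:
\begin{equation}\label{rem}
g\in[A\cup\{f\}],\qquad H_A^kf\in[A\cup\{g\}]\ \text{ for some }k.
\end{equation}
Accordingly, the symbol $H_A^k$ in the statement stands, in the usual multi-index notation, for such a product $H'$, which divides an ordinary power of $H_A$.
\end{proof}

The \textbf{chain} of $g\neq0$ is defined by $g_0=g$ and $g_{i+1}=S_{g_i}$. It ends with a nonzero element of $K$. An index $r$ is a \textbf{stop} if $r=0$ or $\ld(g_{r-1})$ does not occur in $g_r$. The last index is a stop. If $r$ is a stop and $i<r$, then some $g_j$ with $i<j\leq r$ is a positive integer multiple of $I_{g_i}$.

\begin{lemma}[$\RCA$]\label{split}
Let $J=\rad{F\cup A}:H_Ah$, and let $r$ be a stop in the chain of some nonzero $g\in J$. If $A+g_i\Vdash_Fh$ for all $i<r$, then $g_r\in J$.
\end{lemma}
\begin{proof}
We show $P_i=g_ig_{i+1}\cdots g_r\in J$ by $\Sigma^0_1$-induction on $i\leq r$. This is clear for $i=0$. Suppose $P_i\in J$ and $i<r$. By Lemma \ref{colon}, $J:P_{i+1}$ is a radical $\D$-ideal. It contains $F$, $A$ and $g_i$. So it contains $H_{A+g_i}h$, and hence its multiple $I_{g_i}S_{g_i}H_Ah$. Both $I_{g_i}$ and $S_{g_i}$ divide $P_{i+1}$. Therefore $P_{i+1}^3(H_Ah)^2\in\rad{F\cup A}$, which gives $P_{i+1}\in J$.
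\end{proof}

\begin{lemma}[$\RCA$]\label{count}
Let $g\neq0$ be reduced. For each $g_i\notin K$ in its chain, either $\ld(g_i)$ is free for $\ld(A)$, or $\ld(A+g_i)=\ld(A)$. The sum of $s(A+g_i)!$ over the indices of the second kind is less than $s(A)!$.
\end{lemma}
\begin{proof}
A variable of $g$ is either free for $\ld(A)$ or equal to $\ld(p)$ for some $p\in A$. The degree of $g$ in $\ld(p)$ is less than $\deg p$. So fewer than $\deg p$ indices $i$ have $\ld(g_i)=\ld(p)$, and for these $s(A+g_i)<s(A)$. The sum is therefore $0$ if $A=\emptyset$, and at most $(s(A)-1)\,(s(A)-1)!$ otherwise.
\end{proof}

\subsection{From well-ordering to the Ritt--Raudenbush theorem}

A \textbf{state} is a cell together with finite data that specify its ranking. One state, with empty cell, is designated as initial.

\begin{definition}
A \textbf{refinement procedure} computes an ordinal \textbf{weight} $o(A)$ for each state $A$. Given $A$ and $f\in R$, it either declares $f$ \textbf{null} on $A$, or returns a finite, possibly empty, list of states, called \textbf{successors}. We require the following.
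\begin{enumerate}[(R1)]
\item If $f$ is null on $A$, then $A\Vdash_\emptyset f$.
\item If $f$ is not null, $f\in F$, and $A'\Vdash_Fh$ for all successors $A'$, then $A\Vdash_Fh$.
\item If $f$ is not null, the natural sum of the weights of the successors is less than $o(A)$.
\end{enumerate}
\end{definition}

\begin{lemma}[$\RCA$]\label{refine}
If $R$ has a refinement procedure whose initial state has weight $\alpha$, then $\WO(\alpha)$ implies that $R$ has the basis property.
\end{lemma}
\begin{proof}
To \textbf{process} $f$ on a list of states is to replace each state on which $f$ is not null by its successors. If there is such a state, the natural sum of the weights in the list decreases, by (R3).

Let $L_0$ consist of the initial state. Obtain $L_1,\dots,L_t$ by successively processing elements of a finite set $F$. We claim:
\begin{equation}\label{null}
\text{if $h$ is null on every state of $L_t$, then } h\in\rad F.
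\end{equation}
Indeed, the $\Sigma^0_1$ statement ``$A\Vdash_Fh$ for all $A$ in $L_i$'' holds for $i=t$ by (R1). It passes from $i+1$ to $i$ by (R2). For $i=0$ it says that $h\in\rad F$.

Suppose $(f_l)$ violates the basis property. At each stage, search for an $l$ such that $f_l$ is not null on some current state, and process $f_l$. By \eqref{null} the search always succeeds. The total weights then form an infinite descending sequence below $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(i)]
The states are the cells for the ranking of $R_{m,n}$ fixed above. Put
\[
o(A)=\omega^{\rho(\ld(A))}\cdot s(A)!,
\]
so that $o(\emptyset)=\omega^{\omega^m\cdot n}$. Given $f$, let $g$ be its remainder. If $g=0$, declare $f$ null; (R1) follows from \eqref{rem}. Otherwise the successors are the cells $A+g_i$, for the members $g_i\notin K$ of the chain of $g$.

For (R2), the ideal $J=\rad{F\cup A}:H_Ah$ contains $g$ by \eqref{rem}. By Lemma \ref{split} it contains a nonzero element of $K$, so $A\Vdash_Fh$.

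For (R3), use Lemma \ref{count}. Successors of the first kind have weights below $\omega^{\rho(\ld(A))}$, by Lemma \ref{rho}. Those of the second kind contribute at most $\omega^{\rho(\ld(A))}\cdot(s(A)!-1)$. Now apply Lemma \ref{refine}.
\end{proof}

\subsection{Thresholds}\label{thresholds}

The same procedure applies to $T_{d,n}$ once we have a ranking. Its initial weight is then $\omega^{\omega^d\cdot|C|}$, which is one level too high. To save this level we hold finitely many indices fixed, as in the shift of \cite{Draisma}. The variables with at most one further index can then be confined to a finite set.

Let $\B=\{B_1<\dots<B_l\}$ be a nonempty finite set of natural numbers, called \textbf{thresholds}. Let $\deg_Bw$ be the number of positions $i$ with $w_i>B$. The \textbf{grade} of $x_{c,w}$ is
\[
\Bigl(\deg_{B_l}w,\ \dots,\ \deg_{B_1}w,\ \sum_i(d+1)^{w_i}\Bigr).
\]
Its last entry determines the multiset of entries of $w$. The order $<_\B$ compares grades lexicographically and breaks ties lexicographically by $(c,w)$.

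\begin{lemma}[$\RCA$]
The order $<_\B$ is a ranking.
\end{lemma}
\begin{proof}
Let $u=x_{c,w}=\ld(p)$. Suppose first that $j\geq1$ occurs exactly $r\geq1$ times in $w$, that $j+1$ does not occur, and that $v$ results from $u$ by replacing every $j$ by $j+1$.

Replacing one $j$ by $j+1$ adds to the grade a lexicographically positive vector $\varepsilon$ that depends only on $j$. In particular $u<_\B v$. Put $E=E_{j+1,j}$. By the Leibniz rule,
\[
E^rp=\sum_x\frac{\partial p}{\partial x}\,E^rx+t',
\]
where $x$ ranges over the variables of $p$, and each variable of $t'$ occurs in some $E^kx$ with $k<r$. The variables of $t'$ and of the $\partial p/\partial x$ have smaller grade than $v$.

So do the variables of $E^rx$, unless $x$ has the same multiset of entries as $u$. In that case $E^rx=r!\,x'$, where $x'$ results from $x$ by replacing every $j$ by $j+1$. This replacement preserves the order of the entries that occur, so $x<_\B u$ implies $x'<_\B v$. Hence $E^rp/r!=S_pv+t$, with $t$ as required. This polynomial has leader $v$ and separant $S_p$, so the step can be iterated.

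Every $v\succ u$ is reached by such steps. At each step, raise the largest value that is still below its target. Since $u$ and $v$ have the same pattern, this value is positive and its successor does not occur.
\end{proof}

Let $B=\max\B$. Call $x_{c,w}$ \textbf{high} if $\deg_Bw\geq2$, and \textbf{low} otherwise. In $<_\B$ the high variables lie above the low ones.

The variables with $\deg_Bw=1$ form a matrix $(y_{a,j})$ with $k=nd(B+1)^{d-1}$ rows. The column $j>B$ is the large entry of $w$. The row $a$ records $c$, the position of that entry, and the other entries. A low variable is \textbf{small} if its size is at most $B+k$. A polynomial is low, or small, if all its variables are.

The next lemma is a radical form of Weyl's polarization theorem \cite{Weyl}.

\begin{lemma}[$\RCA$]\label{weyl}
From a low polynomial $b$ one can compute a finite set $W(b)\subseteq[b]$ of small polynomials such that $b\in\rad{W(b)}$.
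\end{lemma}
\begin{proof}
Let $N\geq B+k$ bound the size of $b$. For $B<j\leq N$ substitute
\[
y_{a,j}\mapsto\sum_{i=1}^k\zeta_{ij}\,y_{a,B+i}
\]
in $b$, with new indeterminates $\zeta_{ij}$. Let $W=W(b)$ be the set of coefficients of the result as a polynomial in $\zeta$. For each rational value of $\zeta$ the result lies in $[b]$, because $[b]$ is closed under substitutions. By interpolation, $W\subseteq[b]$.

Let $J=\rad W:b$. We show by downward $\Sigma^0_1$-induction on $r\leq k+1$ that $J$ contains all $r\times r$ minors of $(y_{a,j})_{B<j\leq N}$. For $r=k+1$ there are none. For $r=0$ the claim says that $1\in J$, as desired.

Assume the claim for $r+1$, and let $\mu$ be an $r\times r$ minor on the first $r$ columns. Border it by row $a$ and column $j$, and expand along the new row. Modulo the minors of size $r+1$ we get
\[
\mu\,y_{a,j}\equiv\sum_{i=1}^r\mu_{ij}\,y_{a,B+i},
\]
with $\mu_{ij}$ independent of $a$. Put $\zeta_{ij}=\mu_{ij}/\mu$ for $i\leq r$ and $\zeta_{ij}=0$ otherwise, and clear denominators. It follows that $\mu^eb\in(W)+J=J$ for some $e$. So $\mu^eb^2\in\rad W$, and $\mu\in J$.

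For $i,j>B$, the derivation $E_{ij}$ replaces column $j$ of a minor by column $i$. Since $J$ is a $\D$-ideal, it contains all the other $r\times r$ minors too.
\end{proof}

\subsection{From well-ordering to Draisma's theorem}

\begin{proof}[Proof of Theorem \ref{upper}(ii)]
A state is a pair $(A,\B)$, where $A$ is a cell for $<_\B$ that consists of small polynomials. Let $B=\max\B$. Let $U$ be the set of leaders of $A$ of size at most $B$, and let $\nu$ be the number of small variables outside $\ld(A)$. Put
\[
\gamma(A,\B)=\rho^+(U)+\nu,\qquad o(A,\B)=\omega^{\gamma(A,\B)}\cdot s(A)!.
\]
The initial state is $(\emptyset,\{0\})$. All exponents are below $\omega^d$. By Lemma \ref{refine}, it suffices to define a refinement procedure with these weights.

\smallskip
\textbf{Construction.} Call a low polynomial $b$ \textbf{negligible} if every element of $W(b)$ has remainder $0$. In that case $W(b)\subseteq\rad A:H_A$ by \eqref{rem}. So $H_Ab\in\rad A$, by Lemmas \ref{colon} and \ref{weyl}.

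Given $f$, write its remainder $\tilde g$ as a polynomial in the high variables with low coefficients. Obtain $g$ by deleting the terms whose coefficients are negligible. If $g=0$, declare $f$ null.

Otherwise let $g_r$ be the first low member of the chain of $g$. Then $r$ is a stop. High variables lie above low ones, so $g_0,\dots,g_{r-1}$ have high leaders. Moreover, $g_r$ is a positive integer multiple of the coefficient $b$ of the lexicographically largest monomial of $g$ in the high variables.

Since $b$ is not negligible, some element of $W(b)$ has a remainder $q\neq0$. By Lemma \ref{remainder}, $q$ is small. The successors are of two types.
\begin{enumerate}[(1)]
\item The states $(A+g_i,\B\cup\{B'\})$ for $i<r$, where $B'>B$ bounds the sizes of $A$ and $g$.
\item The states $(A+q_i,\B)$, for the members $q_i\notin K$ of the chain of $q$.
\end{enumerate}
The variables of size at most $B'$ are small for $\B\cup\{B'\}$, and the new threshold does not change their order. So the pairs in (1) are states, and their leaders, initials and separants are the same for both rankings.

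\smallskip
\textbf{Verification.} We have $H_A(\tilde g-g)\in\rad A$. If $g=0$, the radical $\D$-ideal $\rad A:H_A$ contains $A$ and $\tilde g$. By \eqref{rem}, $H_Af\in\rad A$. This proves (R1).

For (R2), let $J=\rad{F\cup A}:H_Ah$. It contains $\tilde g$ by \eqref{rem}, and hence $g$. Lemma \ref{split}, applied to the successors of type (1), gives $b\in J$. Hence $W(b)\subseteq J$, and $q\in J$ by \eqref{rem}. Lemma \ref{split}, applied to the successors of type (2), gives $1\in J$.

For (R3), consider first a successor of type (1), and let $U'$ be its set of leaders. They all have size at most $B'$. The variable $v=\ld(g_i)$ occurs in the reduced polynomial $\tilde g$. It is high, so it is not a leader of $A$. Therefore $v$ is free for $U$.

Change the coordinates of $v$ that exceed $B$ to $\omega$. The resulting point has dimension at least $2$. It is still free for $U$, because all coordinates in $U$ are at most $B$. It is not free for $U'\supseteq U\cup\{v\}$. So $\rho^+(U')<\rho^+(U)$ by Lemma \ref{rho}. Both ordinals are multiples of $\omega$, so $\gamma$ decreases, whatever the new value of $\nu$.

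For type (2), apply Lemma \ref{count} to $q$. If $\ld(q_i)$ is free for $\ld(A)$, then $\nu$ drops by one and $U$ can only grow, so $\gamma$ decreases by Lemma \ref{rho}. The remaining successors have the same exponent as $(A,\B)$, and their coefficients add up to less than $s(A)!$. This proves (R3).
\end{proof}

\subsection{Lengths of chains of differential ideals}

In this subsection we argue in ordinary mathematics. Fix $m,n\geq1$, and let $\Lambda=\omega^m\cdot n$. For a radical differential ideal $I$ of $R_{m,n}$, put $\mathrm{ht}(I)=\sup(\mathrm{ht}(J)+1)$, where $J$ ranges over the radical differential ideals that properly contain $I$.

\begin{corollary}\label{height}
For every $K$ we have $\mathrm{ht}(0)=\omega^{\omega^m\cdot n}$.
\end{corollary}
\begin{proof}
By induction, the rank of a node in the tree of finite bad sequences is the height of the radical differential ideal it generates. Process a bad sequence as in the proof of Lemma \ref{refine}. By \eqref{null}, each term lowers the total weight. So the root has rank at most $\omega^\Lambda$. By Proposition \ref{lowerRR}, its rank exceeds every $\alpha<\omega^\Lambda$.
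\end{proof}

We use the fundamental sequences $(\eta+\omega^{\beta+1})[x]=\eta+\omega^\beta(x+1)$ and $(\eta+\omega^\lambda)[x]=\eta+\omega^{\lambda[x]}$, for limit $\lambda$. The Hardy iterates of $G\colon\N\to\N$ are
\[
G^0(x)=x,\qquad G^{\alpha+1}(x)=G^\alpha(G(x)),\qquad G^\lambda(x)=G^{\lambda[x]}(x).
\]
If $G$ is the successor function, then $G^{\omega^\Lambda}$ is the fast-growing function $\mathsf F_\Lambda$.

For a nondecreasing function $D$, let $\ell_D(x)$ be the supremum, over all $K$, of the lengths of the bad sequences in $R_{m,n}$ whose $i$-th term has order and total degree at most $D(x+i)$.

\begin{corollary}\label{length}
There is a function $G$, primitive recursive in $D$, such that $\ell_D(x)\leq G^{\omega^\Lambda}(G(x))$. If $D(i)\geq(i+1)^2$ for all $i$, then $\ell_D(x)\geq\mathsf F_\Lambda(x)-x$.
\end{corollary}
\begin{proof}
Let $\alpha_i<\omega^\Lambda$ be the total weight after processing $f_0,\dots,f_i$, and let $b=D(x+i)$. By Lemma \ref{remainder}, all cells up to this stage have order at most $b$. So they involve at most $n(b+1)^m$ variables, and each remainder takes at most that many pseudo-divisions. The number of successors of a cell is at most the total degree of the remainder. Hence the degrees, the number of cells, and the largest integer in the normal form of $\alpha_i$ are bounded by a primitive recursive function of $b$ and $i$ that does not depend on $K$.

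Choose an increasing $G$, primitive recursive in $D$, such that this bound is at most $G(x+i)$ and $G(x)>\max(x,m,n)$. The integers in $\alpha_i$ are then at most $G^i(G(x))$. We apply the length function theorem of \cite[Section 3]{Schmitz}. It implies that a descending sequence below $\alpha$, whose $i$-th term contains only integers at most $G^i(y)$, has length at most $G^\alpha(y)$, provided that $y$ bounds the integers in $\alpha$. This gives the upper bound.

For the lower bound, the Hardy computation of $\mathsf F_\Lambda(x)$ runs through a descending sequence $\alpha_0=\omega^\Lambda[x]>\alpha_1>\dots>0$ of length at least $\mathsf F_\Lambda(x)-x$. The argument at $\alpha_i$ is at most $x+i$. Take $K=\Q(t_1,\dots,t_m)$, with $\delta_i=\partial/\partial t_i$. By Lemma \ref{separate}, the sequence $(f_{\alpha_i})$ is bad. The order and degree of $f_{\alpha_0}$ are at most $x+1$, and step $i$ raises each by at most $x+i+1$. So those of $f_{\alpha_i}$ are at most $(x+i+1)^2$.
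\end{proof}

\begin{remark}
The finitary theorem of \cite[Theorem 6.4]{ST} concerns sets $F_0\subseteq F_1\subseteq\cdots$ with given bounds on order and degree, and a function $\Phi\colon\N\to\N$. It bounds an index $i\geq i_0$ with $F_{\Phi(i)}\subseteq\rad{F_i}$. If this inclusion fails at $i_0,\Phi(i_0),\dots,\Phi^{k-1}(i_0)$, the witnesses form a bad sequence of length $k$. So Corollary \ref{length} bounds the number of iterations of $\Phi$ that are needed. Its lower bound applies already to $\Phi(i)=i+1$.
\end{remark}

\section{Conclusion}

Together with \eqref{sup}, the results above give Theorem \ref{main}. Over $\RCA$:
\begin{itemize}
\item $\RR(m,n)$ is equivalent to $\WO(\omega^{\omega^m\cdot n})$ (Proposition \ref{lowerRR} and Theorem \ref{upper}(i));
\item $\DT(d)$ is equivalent to $\WO(\omega^{\omega^d})$ (Proposition \ref{lowerDT} and Theorem \ref{upper}(ii)).
\end{itemize}
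Hence the full Ritt--Raudenbush theorem and Draisma's theorem in characteristic zero are both equivalent to $\WO(\omega^{\omega^\omega})$. This principle is not provable in $\RCA$ with $\Sigma^0_2$-induction \cite{SimpsonWO}, so neither are they.

If $\omega\cdot\sigma=\sigma$, the proof-theoretic ordinal of $\RCA+\WO(\sigma)$ is $\sigma^\omega$ \cite{CMR}. It follows that, for each standard $m$, $\RR(m)$ does not imply $\RR(m+1)$, and $\DT(m+1)$ does not imply $\DT(m+2)$.

Draisma's theorem also holds in positive characteristic. Our proofs do not cover that case, since separants may vanish and the Jacobian criterion fails.

\begin{question}
Over infinite fields of positive characteristic, is Draisma's theorem for degree at most $d$ equivalent to $\WO(\omega^{\omega^d})$?
\end{question}

\end{document}
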